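# Level decomposition and noetherianity for groups acting on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the smooth representations of a group acting properly on a locally finite tree and 2-transitively on its ends, over any ring in which the pro-order of some compact open subgroup is invertible. Without assuming any filtration of Moy–Prasad type, we construct resolutions by coefficient systems of bounded level, and we show that the level stays bounded under passage to subquotients. Over a field or a complete local ring, the category splits into factors of bounded level. Irreducible cuspidal representations are compactly induced. For a locally pro-$p$ group, the category is locally noetherian over every noetherian $\mathbb Z[1/p]$-algebra.

**Contents.** 1. Introduction. 2. Coefficient systems on the tree. 3. The category of smooth representations.

## 1 Introduction

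Let $X$ be a locally finite tree whose vertices have at least three neighbours. Let $G$ be a second countable totally disconnected locally compact group, acting on $X$ with compact open vertex stabilisers and 2-transitively on $\partial X$. Examples are the semisimple groups of rank one over non-archimedean local fields, the Burger–Mozes groups with 2-transitive local action [BM], and the complete Kac–Moody groups of rank two over finite fields.

For a reductive $p$-adic group, Bernstein [Be] decomposed the category of smooth complex representations and proved it locally noetherian. With modular coefficients, the decomposition by depth is due to Vignéras [Vi]. Noetherianity over $\mathbb Z[1/p]$ was proved by Dat, Helm, Kurinczuk and Moss [DHKM], following Dat [Da]. The depth comes from the Moy–Prasad filtrations [MP], and filtrations of the same kind give the resolutions of Schneider and Stuhler [SS].

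For general $G$ much less is known. Olshanskii [Ol] treated the complex representations of $\mathrm{Aut}(X)$. Houdayer and Morando [HM] recently proved Nebbia's conjecture that the irreducible unitary representations of $G$ are admissible. The work of Hristova–Rumynin [HR] and Johnson–Weissman [JW] on coefficient systems starts from a family of subgroups satisfying axioms like those of Meyer and Solleveld [MS]. We know of no general construction of such families, and we show that the structure theory holds without them.

Fix a set of primes $\Pi$ such that $G$ has an open pro-$\Pi$ subgroup. Put $\Lambda=\mathbb Z[1/p:p\in\Pi]$, let $R$ be a commutative $\Lambda$-algebra, and let $\mathrm{Rep}_R(G)$ be the category of smooth $RG$-modules. A representation is *cuspidal* if its Jacquet module (2.1.5) vanishes.

**Theorem A** (3.1.1, 3.1.2, 3.2.1, 3.2.2, 3.5.3).

* **(a)** *For every compact open subgroup $U$ there is a compact open subgroup $U'$, independent of $R$, with the following property. If $V\in\mathrm{Rep}_R(G)$ is generated by $V^U$, then every subquotient of $V$ is generated by its $U'$-fixed vectors.*
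* **(b)** *If $R$ is a field or a complete noetherian local ring, then $\mathrm{Rep}_R(G)$ is a product of subcategories, each having a finitely generated projective generator.*
* **(c)** *If $R$ is a field, every finitely generated admissible representation has finite length and is finitely presented. Every irreducible cuspidal representation is compactly induced from a finite-dimensional representation of the stabiliser of a vertex or an edge.*
* **(d)** *Suppose that $\Pi=\{p\}$, or that the pointwise stabilisers of edges are pro-$\Pi$. If $R$ is noetherian, every subrepresentation of a finitely generated representation is finitely generated.*

**Remark.** (i) The orders of the vertex stabilisers need not be invertible in $R$, so non-banal characteristics are included.

(ii) Taking for $\Pi$ the set of all primes, we get all four assertions for every $G$ over fields of characteristic zero.

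(iii) We do not know whether (b) holds over $\Lambda$ itself, or whether (d) holds for arbitrary $\Pi$.

The proofs use a coefficient system built from the representation itself. Let $U$ be an open normal pro-$\Pi$ subgroup of the stabiliser of a vertex $x_0$. For $o=gx_0$ put $U_o=gUg^{-1}$ and $V_o=V^{U_o}$, and put $V_o=0$ if $o\notin Gx_0$. An edge $\sigma=\{x,y\}$ divides $X$ into an $x$-side and a $y$-side. Let $V_{x\to y}$ be the sum of the $V_o$ with $o$ on the $y$-side, and set
$$\Gamma_\sigma(V)=V_{x\to y}\cap V_{y\to x},\qquad \Gamma_x(V)=V_x+\sum_{\sigma\ni x}\Gamma_\sigma(V).$$
This follows Hu's definition of the canonical diagram for $\mathrm{GL}_2$ in characteristic $p$ [Hu].

**Theorem B** (2.3). *If $V$ is generated by $V^U$, the oriented chain complex*
$$0\to\bigoplus_\sigma\Gamma_\sigma(V)\to\bigoplus_x\Gamma_x(V)\to V\to0$$
*is exact. Each $\Gamma_\sigma(V)$ and each $\Gamma_x(V)$ is fixed pointwise by an open subgroup which depends neither on $V$ nor on $R$.*

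In 2.1 we collect facts on horospherical subgroups. In 2.2 we show that only finitely many types at an edge can be reached from both of its sides, which gives Theorem B in 2.3. In 2.4 we construct an element of the centre of the category as an alternating sum of idempotents over the tree. Parts (a)–(c) of Theorem A follow in 3.1 and 3.2. Part (d) needs a second central element, supported on hyperbolic conjugacy classes, and occupies 3.3–3.5.

## 2 Coefficient systems on the tree

### 2.1 Reminders and complements on horospherical subgroups

**2.1.1** We call a subgroup *small* if it is compact, open and pro-$\Pi$. The Haar probability measure $e_C$ of a compact pro-$\Pi$ subgroup $C$ acts on any $V\in\mathrm{Rep}_R(G)$ as the projector onto $V^C$.

For $O$ small, $\mathrm{Irr}(O)$ is the set of irreducible smooth complex representations, and $\varepsilon_\theta$ is the central idempotent of $\theta\in\mathrm{Irr}(O)$. The sum of the $\varepsilon_\theta$ over a finite Galois-stable set has coefficients in $\Lambda$. Identities between such measures can be tested over $\mathbb C$.

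**2.1.2** Fix a line $(x_n)_{n\in\mathbb Z}$, with ends $\xi$ at $+\infty$ and $\bar\xi$ at $-\infty$. A vertex or an end is *behind* $x_j$ if the geodesic from it to $\xi$ contains $x_j$. It is *ahead of* $x_j$ if the geodesic from it to $\bar\xi$ contains $x_j$.

Put $K=G_{x_0}$, $P=G_\xi$, $\bar P=G_{\bar\xi}$ and $M=P\cap\bar P$. Let $M_0$ and $G_{[i,j]}$ be the pointwise stabilisers of the line and of $[x_i,x_j]$. For a subgroup $H$ we write $H(j)=H\cap G_{x_j}$.

By [BM, Lemma 3.1.1], every vertex stabiliser is transitive on $\partial X$. By compactness, $G$ is then transitive on the parametrised lines whose origin lies in a given orbit. Hence there is $w\in K$ with $wx_n=x_{-n}$, and $M=M_0\rtimes\langle a\rangle$ with $ax_n=x_{n+d}$ and $d\in\{1,2\}$. Moreover
$$G=\bigcup_{n\ge0}Ka^nK=\bigcup_{n\ge0}Ka^{-n}K,$$
and $G$ is unimodular.

An elliptic element of $P$ carrying $\bar\xi$ to $\eta$ fixes all vertices common to the lines $(\bar\xi,\xi)$ and $(\eta,\xi)$. We use this without comment.

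**2.1.3** From now on, $U,U',\dots$ denote small normal subgroups of $K$. They form a basis of neighbourhoods of $1$. Put $U_n=a^nUa^{-n}$. By [Wi, Lemma 1] there is $k\ge1$ such that $J=U_0\cap\dots\cap U_k$ satisfies
$$J=J_+J_-=J_-J_+,\qquad J_+=\bigcap_{n\ge0}U_n\subset P,\qquad J_-=\bigcap_{n\le k}U_n\subset\bar P.$$
These groups are normalised by $M_0$.

Let $N_U$ and $\bar N_U$ be the closures of the increasing unions $\bigcup_n a^nJ_+a^{-n}$ and $\bigcup_n a^{-n}J_-a^{n}$. Since $wU_nw^{-1}=U_{-n}$, we have $\bar N_U=wN_Uw^{-1}$. Let $M_U\subset M_0$ be generated by the groups $a^n(J\cap M)a^{-n}$, $n\in\mathbb Z$. Put $A=J_+\cap M$ and $B=J_-\cap M$.

The next lemma is close to results of [Wi] and [BW].

**2.1.4 Lemma.** *(a) The group $M_U$ is the closure of $\bigcup_n a^nAa^{-n}$, and also of $\bigcup_n a^{-n}Ba^n$. It is pro-$\Pi$, open in $M_0$, and normalised by $M$ and $w$.*

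*(b) We have $N_U=\bigcup_n M_U\,a^nJ_+a^{-n}$. This is an open normal subgroup of $P$, transitive on $\partial X\setminus\{\xi\}$, and $N_U\cap M=M_U$. The same holds for $\bar N_U\subset\bar P$.*

*Proof.* From $J=J_+J_-$ we get $J\cap P=J_+B$ and $J\cap M=AB$. Let $A'$ be the closure of $\bigcup_n a^nAa^{-n}$. It is pro-$\Pi$ and normalised by $M$.

The groups $a^nBa^{-n}$ decrease to $\bigcap_{n\in\mathbb Z}U_n\subset A'$, so the compact sets $A'\cdot a^nBa^{-n}$ decrease to $A'$. They contain $a^n(J\cap M)a^{-n}$, whose Haar measure in $M_0$ is positive and independent of $n$. Hence $A'$ is open in $M_0$. It therefore contains $a^nBa^{-n}$ for large $n$, and so contains $B$. Thus $A'=M_U$. The argument for $B$ is symmetric, and $w$ exchanges the two descriptions.

The union in (b) is a subgroup of $N_U$ containing $J\cap P$. It is open, hence closed, in $P$, so it equals $N_U$. It is normalised by $M$ and meets $M$ in $M_U$. The set $J_+\bar\xi=J\bar\xi$ is a neighbourhood of $\bar\xi$, and its translates by the $a^n$ exhaust $\partial X\setminus\{\xi\}$. This gives transitivity. So $P=N_UM$, and $N_U$ is normal. □

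**2.1.5** Put $N_\infty=\bigcap_UN_U$, and define $\bar N_\infty$ and $M_\infty$ likewise. For an algebraic group, $N_\infty$ is the unipotent radical of $P$.

By compactness, $N_\infty$ is transitive on $\partial X\setminus\{\xi\}$. Hence $N_U=N_\infty M_U$, and $N_\infty(j)$ is transitive on the ends behind $x_j$. For $i<j$ it follows that
$$G_{[i,j]}=N_\infty(i)\,M_0\,\bar N_\infty(j)=\bar N_\infty(j)\,M_0\,N_\infty(i).\tag{1}$$

For $U'\subset U$, the image of $A$ in the finite group $M_U/M_{U'}$ contains its conjugate by $a^{-1}$. It is therefore $a$-stable, and by 2.1.4(a) it is the whole group. The same holds for $B$, so
$$AM_\infty=BM_\infty=M_U.\tag{2}$$

For an end $\eta=g\xi$ we write $N_U^\eta=gN_Ug^{-1}$ and $N_\infty^\eta=gN_\infty g^{-1}$. The *Jacquet module* of $V$ is the space of coinvariants $V_{N_\infty}$. It is an exact functor of $V$, because the groups $N_\infty(j)$ are pro-$\Pi$ and exhaust $N_\infty$.

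**2.1.6 Lemma.** *If $V$ is cuspidal and $v\in V$, then $e_Ugv=0$ for $g$ outside a compact set. If moreover $V$ is finitely generated, then $V^U$ is a finitely generated $R$-module.*

*Proof.* Some $e_{N_U(j)}$ kills the finite set $Kv$. The subgroups $N_U(j)\cap a^nJ_+a^{-n}$ of $U_n$ have dense union in $N_U(j)$. Hence $e_{U_n}$ kills $Kv$ for large $n$, and $e_U\,Ka^{-n}K\,v=0$. The second assertion follows. □

### 2.2 Two-sided representations

**2.2.1** Choose, $G$-equivariantly, small normal subgroups $O_x\subset G_x$ fixing all neighbours of $x$. For an edge $\sigma=\{x,y\}$ put $O_\sigma=O_xO_y$. Every edge is conjugate to $\sigma_0=\{x_0,x_1\}$. The groups $O_{x_0}$, $O_{x_1}$ and $O_{\sigma_0}$ are small and normal in $I=G_{[0,1]}$.

Fix $U$, and choose $n_0\geq0$ so large that
$$Q=I\cap a^{n_0}J_+a^{-n_0},\qquad \bar Q=I\cap a^{-n_0}J_-a^{n_0}$$
are transitive on the ends behind $x_0$ and ahead of $x_1$ respectively.

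**2.2.2 Lemma.** *Let $(S,\bar S)$ be one of $(Q,\bar Q)$, $(Q,\bar N_\infty(1))$, $(N_\infty(0),\bar Q)$, and let $O$ be a small normal subgroup of $I$. Only finitely many $\theta\in\mathrm{Irr}(O)$ have, for some $g,h\in I$, both a non-zero vector fixed by $O\cap gSg^{-1}$ and a non-zero vector fixed by $O\cap h\bar Sh^{-1}$.*

*Proof.* In each case $\bar SS\supset J$. This is clear for the first pair. For the second, (2) gives
$$\bar N_\infty(1)\,Q\supset\bar N_\infty(1)M_\infty AJ_+=\bar N_U(1)J_+\supset J,$$
and the third is symmetric. So the double coset $\bar SS$ is open.

By transitivity, $I=\bar SM_0S$. Since $M_0$ normalises $S$, all double cosets in $\bar S\backslash I/S$ are open. There are thus finitely many of them, and this persists when $S$ and $\bar S$ are replaced by subgroups of finite index in conjugates.

We may restrict $g,h$ to representatives of $I/O$. For given $g,h$, each $\theta$ as in the statement has a non-zero matrix coefficient on the finite set $(O\cap h\bar Sh^{-1})\backslash O/(O\cap gSg^{-1})$. Coefficients of distinct $\theta$ are linearly independent. □

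**2.2.3 Definition.** Let $\theta\in\mathrm{Irr}(O_\sigma)$. A *witness* for $\theta$ is either a vertex $o\in Gx_0$ with $\theta^{O_\sigma\cap U_o}\ne0$, or an end $\eta$ with $\theta^{O_\sigma\cap N_\infty^\eta}\neq0$. We call $\theta$ *two-sided* if it has a witness on each side of $\sigma$. We call it *exceptional* if, in addition, one of these two witnesses can be chosen to be a vertex.

**2.2.4 Corollary.** *The exceptional elements of $\mathrm{Irr}(O_\sigma)$ form a finite Galois-stable set.*

*Proof.* Take $\sigma=\sigma_0$. A given vertex $o$ is a witness for finitely many $\theta$, because $U_o$ is open. We may therefore consider only distant vertices. Such a vertex is $I$-conjugate to some $x_{dm}$ with $|m|$ large. Now $U_m\supset Q$ for $m\ge n_0$, and $U_m\supset\bar Q$ for $m\le k-n_0$. Apply 2.2.2. □

By Clifford theory, the constituents of $\theta|_{O_x}$ form a single $O_\sigma$-orbit. We say that $\theta$ *lies over* a subset of $\mathrm{Irr}(O_x)$ if that subset contains them.

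**2.2.5 Proposition.** *There is a $G$-stable family of finite Galois-stable sets $\Sigma_x\subset\mathrm{Irr}(O_x)$ such that:*

*(a) $\Sigma_{x_0}$ contains every representation with a non-zero vector fixed by $O_{x_0}\cap U$;*

*(b) a two-sided $\theta\in\mathrm{Irr}(O_{\{x,y\}})$ lies over $\Sigma_x$ if and only if it lies over $\Sigma_y$.*

*Proof.* By 2.2.4 there is a $G$-stable family of finite Galois-stable sets $\Sigma^0_x$ which satisfies (a), and over which every exceptional representation lies at both endpoints.

Given $U'$, let $\Theta_x(U')$ be the set of $\vartheta\in\mathrm{Irr}(O_x)$ for which there is a line $(\eta',\eta)$ through $x$ with
$$\vartheta^{O_x\cap N^{\eta}_\infty}\ne0,\qquad\vartheta^{O_x\cap N^{\eta'}_{U'}}\ne0.$$
This family is $G$-stable and Galois-stable. Each set is finite, by 2.2.2 applied to $U'$. The sets grow as $U'$ shrinks. Let $\Theta_x$ be their union. By smoothness and compactness, any $\theta$ having an end as a witness on each side lies over $\Theta_x$.

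Choose $U'$ so small that $\Sigma^0_x\cap\Theta_x\subset\Theta_x(U')$ for all $x$, and that for $O=O_{x_0},O_{x_1},O_{\sigma_0}$ we have
$$O\cap N_{U'}=(O\cap N_\infty)M',\qquad O\cap\bar N_{U'}=(O\cap\bar N_\infty)M',\tag{3}$$
where $M'=M_{U'}\cap O_{x_0}\cap O_{x_1}$. To see that (3) can be arranged, note that $(O\cap N_\infty)(M\cap O_{x_0}\cap O_{x_1})$ is a closed subgroup of finite index in $N_\infty(0)M_0=I\cap P$. It is open there, so it contains $O\cap N_{U'}$ for small $U'$. Then use $N_{U'}\cap M=M_{U'}$.

*Claim. If $\vartheta\in\Theta_x(U')$ and $\eta$ is any end, every vector of $\vartheta$ fixed by $O_x\cap N^\eta_\infty$ is fixed by $O_x\cap N^\eta_{U'}$.*

Suppose first that some line $(\eta',\eta)$ through $x$ satisfies $E:=\vartheta^{O_x\cap N_{U'}^{\eta'}}\ne0$. Let $v$ be fixed by $O_x\cap N_\infty^\eta$ and killed by averaging over $O_x\cap N^\eta_{U'}$. We must show that $v=0$.

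For $g\in O_x$, the line $(g\eta',\eta)$ passes through $x$. Transporting (3) to this line gives a subgroup $M''\subset O_x\cap N_{U'}^{g\eta'}$ with $O_x\cap N^\eta_{U'}=M''(O_x\cap N_\infty^\eta)$. Then $e_{M''}v=0$, so $v$ is orthogonal to $gE$ for an invariant inner product. The spaces $gE$ span $\vartheta$, so $v=0$.

Apply this to the line in the definition of $\Theta_x(U')$. Both of its ends $\eta''$ then satisfy $\vartheta^{O_x\cap N_{U'}^{\eta''}}\neq0$. Every end is joined to one of them by a line through $x$, which proves the claim.

Put $\Sigma_x=\Sigma_x^0\cup\Theta_x(U')$. It remains to check (b) when $\theta$ has ends $\eta',\eta$ as witnesses on opposite sides of $\sigma=\{x,y\}$. If $\theta$ lies over $\Sigma_x$, it lies over $\Theta_x(U')$. By the claim, a non-zero vector fixed by $O_\sigma\cap N^\eta_\infty$ is fixed by $O_x\cap N_{U'}^\eta$. By (3) it is fixed by $O_\sigma\cap N_{U'}^\eta$.

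So $\theta$ has non-zero vectors fixed by $O_y\cap N^\eta_{U'}$ and by $O_y\cap N_\infty^{\eta'}$. The constituents of $\theta|_{O_y}$ are conjugate under $O_\sigma$, which preserves both sides of $\sigma$. Hence they all belong to $\Theta_y(U')$. □

### 2.3 Proof of Theorem B

The last map is onto because $V^U$ generates $V$. The first is injective, as one sees at an extremal edge in the support of a chain.

Let $\sum_x v_x=0$ with $v_x\in\Gamma_x(V)$ not all zero. Let $x$ be a leaf of the convex hull of the support, and let $\sigma=\{x,y\}$ be its edge in the hull. The definitions give $\Gamma_x(V)\subset V_{y\to x}$, and $\Gamma_{x'}(V)\subset V_{x\to y}$ for every $x'$ on the $y$-side. Hence $v_x\in\Gamma_\sigma(V)$. Subtracting a boundary shrinks the hull, and exactness follows by induction.

Let $\varepsilon$ be the idempotent of a Galois orbit in $\mathrm{Irr}(O_\sigma)$. If this orbit has no vertex witness on the $y$-side, then $\varepsilon\, e_{O_\sigma\cap U_o}=0$ for every $o$ on that side, so $\varepsilon V_{x\to y}=0$. Thus $\varepsilon\,\Gamma_\sigma(V)=0$ unless the orbit is exceptional. By 2.2.4, the common kernel of the exceptional representations is open, and it fixes $\Gamma_\sigma(V)$. The assertion for $\Gamma_x(V)$ follows. □

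### 2.4 The operator $z$

**2.4.1** Put $c_x=\sum_{\vartheta\in\Sigma_x}\varepsilon_\vartheta$. For $\sigma=\{x,y\}$, both $c_x$ and $c_y$ are central idempotents of the Hecke algebra of $O_\sigma$. Let $c_\sigma$ be the central idempotent which acts on $\theta\in\mathrm{Irr}(O_\sigma)$:

* as $c_x$, if $\theta$ has a witness on the $y$-side;
* as $c_y$, if $\theta$ has a witness on the $x$-side;
* as $0$, if $\theta$ has no witness.

This is consistent by 2.2.5(b). The family $(c_x,c_\sigma)$ is $G$-equivariant, with coefficients in $\Lambda$. For every $o\in Gx_0$ and every end $\eta$ on the $y$-side,
$$(c_x-c_\sigma)\,e_{O_\sigma\cap U_o}=0,\qquad(c_x-c_\sigma)\,e_{O_\sigma\cap N^\eta_\infty}=e_{O_\sigma\cap N^\eta_\infty}(c_x-c_\sigma)=0.\tag{4}$$

As in [MS] and [BKV], for a finite subtree $Y$ we form
$$z_Y=\sum_{x\in Y}c_x-\sum_{\sigma\subset Y}c_\sigma.$$
Our idempotents need not satisfy the axioms of [MS], and the limit of the $z_Y$ need not be a projector.

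**2.4.2 Proposition.** *(a) For $v\in V$, the vector $z_Yv$ is independent of $Y$ once $Y$ is large. The limit $z$ is an endomorphism of the identity functor of $\mathrm{Rep}_\Lambda(G)$.*

*(b) We have $zv=v$ for $v\in V^U$. There is $U'\subset U$ such that, for all $V$, the image $zV$ lies in the subrepresentation generated by $V^{U'}$.*

*(c) The element $z$ is integral over $\Lambda$.*

*Proof.* (a) For $x\ne x_0$, let $\sigma(x)$ be the first edge of $[x,x_0]$. If $x_0\in Y$, then
$$z_Y=c_{x_0}+\sum_{x\in Y\setminus\{x_0\}}(c_x-c_{\sigma(x)}).\tag{5}$$
We show that, for any $U''$, almost all terms kill $V^{U''}$. Since $K$ is transitive on spheres, it suffices to take $x=x_{-m}$ with $m$ large.

Translate by $a^n$ so that $x$ becomes $x_j$ with $j\in\{0,1\}$. The edge becomes $\sigma=\{x_j,x_{j+1}\}$, and the translated vectors are fixed by $a^nJ''_+a^{-n}$. The element $c_{x_j}-c_\sigma$ factors through a fixed finite quotient of $O_\sigma$. For large $n$, the image of $O_\sigma\cap a^nJ''_+a^{-n}$ in this quotient contains that of $O_\sigma\cap N_\infty$, by density. So (4) applies.

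The limit does not depend on the origin, so it commutes with $G$. It clearly commutes with morphisms.

(b) For $v\in V^U$, formulas (4) and (5) and 2.2.5(a) give $zv=c_{x_0}v=v$. For the second assertion, take $U'$ fixing the images of $c_{x_0}$, $c_{x_1}$ and $c_{\sigma_0}$.

(c) We first show that $z$ acts as an idempotent on $V_{N_\infty}$. Write $[v]$ for the class of $v$. We may assume that $v$ is fixed by $M_\infty$. Then $v$ and $zv$ are fixed by $\bar N_\infty(n+1)$ for large $n$.

Put $\sigma=\{x_n,x_{n+1}\}$, and let $Y$ be the ball of radius $n$ about $x_0$. Pair each vertex of $Y$ with its edge towards $\xi$. By (4), $[z_Yu]=[c_\sigma u]$ for every $u\in V$. For large $n$ we thus have $[zv]=[c_\sigma v]$ and $[z^2v]=[c_\sigma zv]$.

The vector $u=zv-c_\sigma v$ is fixed by $\bar N_\infty(n+1)$, and $[u]=0$. By (1), $[gu]=0$ for all $g\in G_{[n,n+1]}$. Hence $[c_\sigma u]=0$, that is, $[z^2v]=[c_\sigma v]=[zv]$.

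Now take $V=\Lambda[G/U']$. The representation $(z^2-z)V$ is cuspidal and generated by one $U'$-fixed vector. By 2.1.6 and the Cayley–Hamilton theorem, it is killed by $f(z)$ for some monic $f\in\Lambda[T]$. By (b), $z\,f(z)(z^2-z)$ then kills every representation. □

## 3 The category of smooth representations

### 3.1 Level and blocks

**3.1.1 Corollary.** *Let $U'$ be as in 2.4.2. If $V$ is generated by $V^U$, every subquotient $V'$ of $V$ is generated by $V'^{\,U'}$.*

*Proof.* The operator $z$ is the identity on $V$, hence on $V'$. Apply 2.4.2(b) to $V'=zV'$. □

**3.1.2 Corollary.** *If $R$ is a field or a complete noetherian local ring, then $\mathrm{Rep}_R(G)$ is a product of subcategories with finitely generated projective generators.*

*Proof.* The algebra $R[z]$ is finite over $R$, hence a finite product of local rings. Let $\epsilon_U$ be the idempotent of the factors in which $z$ is a unit. In the other factors $1-z$ is a unit. So $\epsilon_U$ is the identity on every $V^U$. Also $\epsilon_UV=z\epsilon_UV$ is generated by its $U'$-fixed vectors.

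Choose a basis $U^{(1)}\supset U^{(2)}\supset\cdots$ of neighbourhoods of $1$ with $U^{(i+1)}\subset (U^{(i)})'$. Put $\epsilon_i=\epsilon_{U^{(i)}}$ and $\epsilon_0=0$. Then $\epsilon_{i+1}\epsilon_i=\epsilon_i$, and
$$V=\bigoplus_{i\ge1}(\epsilon_i-\epsilon_{i-1})V$$
functorially in $V$. The $i$-th factor has the projective generator $(\epsilon_i-\epsilon_{i-1})R[G/U^{(i+1)}]$. □

### 3.2 Admissible and cuspidal representations

In this subsection $R$ is a field.

**3.2.1 Corollary.** *A finitely generated admissible representation $V$ has finite length and is finitely presented.*

*Proof.* Suppose that $V^U$ generates $V$. By 3.1.1 the length is at most $\dim V^{U'}$. By Theorem B the spaces $\Gamma_x(V)$ and $\Gamma_\sigma(V)$ are finite-dimensional. The two terms of the resolution are then finite sums of representations compactly induced from finite-dimensional representations of compact open subgroups. These are finitely presented. □

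**3.2.2 Corollary.** *An irreducible cuspidal representation $V$ is compactly induced from a finite-dimensional representation of the stabiliser of a vertex or an edge.*

*Proof.* By 2.1.6, $V$ is admissible, so its contragredient $V^\vee$ is irreducible and admissible. Apply Theorem B to $V^\vee$. The duals of the spaces $\Gamma_x(V^\vee)$ and $\Gamma_\sigma(V^\vee)$ form an equivariant sheaf $\mathcal F$ with finite-dimensional smooth stalks. Its global sections are the linear forms on $V^\vee$.

A section of finite support is smooth, so it lies in $V$. Conversely, elements of $V$ have finite support by 2.1.6. Thus $V=H^0_c(X,\mathcal F)$.

We conclude by the argument of Weissman [We]. Among all such sheaves with $H^0_c\cong V$, choose $\mathcal F$ with $\dim\mathcal F_{x_0}+\dim\mathcal F_{x_1}$ minimal.

Let $\mathcal F_x^0$ be the common kernel of the restriction maps $\mathcal F_x\to\mathcal F_\sigma$. If $\mathcal F_x^0\neq0$, then $\mathrm{ind}_{G_x}^G\mathcal F^0_x$ is a non-zero subrepresentation of $V$, and we are done.

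Otherwise let $\mathcal F_x^\sigma$ be the common kernel of the restrictions to the edges at $x$ other than $\sigma$. For fixed $x$, these subspaces are in direct sum. Some of them are non-zero, as one sees at a leaf of the hull of the support of a section. Define a subsheaf $\mathcal F'$ by $\mathcal F'_x=\bigoplus_{\sigma\ni x}\mathcal F^\sigma_x$, with $\mathcal F'_\sigma$ the sum of the images of $\mathcal F_x^\sigma$ and $\mathcal F_y^\sigma$ for $\sigma=\{x,y\}$.

The complex of finitely supported cochains of $\mathcal F'$ is the direct sum of the surjections $\mathcal F^\sigma_x\oplus\mathcal F^\sigma_y\to\mathcal F'_\sigma$. So $H^1_c(X,\mathcal F')=0$, and $H^0_c(X,\mathcal F')$ is compactly induced from the stabiliser of an edge. If $H^0_c(X,\mathcal F')$ were zero, $\mathcal F/\mathcal F'$ would contradict minimality. Hence it equals $V$. □

### 3.3 Complements on Iwahori decompositions

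From now on we assume the hypothesis on $\Pi$ in Theorem A(d).

**3.3.1** Fix $U$ and write $N=N_U$, $\bar N=\bar N_U$, $F=M_0/M_U$ and $\tilde J=M_UJ$. The group $\tilde J$ is small. By 2.1.4(a), $M_U=(J\cap M)\,a^nAa^{-n}$ for large $n$. Hence $Ja^nJ=\tilde Ja^n\tilde J$, and
$$e_Ua^ne_U=e_U\,e_{\tilde J}\,a^n\,e_{\tilde J}\,e_U\qquad(n\gg0).\tag{6}$$

Let $\mathrm{pr}:\bar NMN\to M/M_U$ send $\bar n\mu n$ to the class of $\mu$. This is well defined by 2.1.4(b). For $\mu\in M$, define $\ell(\mu)\in d\mathbb Z$ by $\mu x_0=x_{\ell(\mu)}$.

Put $W_{i,j}=N(i)\bar N(j)$. For $i\ll0$ and $j\gg0$, both factors lie in $\tilde J\subset N\bar N$, and then $W_{i,j}=\tilde J\cap G_{[i,j]}$. Translating by $a$, we find $r\ge1$ such that $W_{i,j}$ is a small subgroup whenever $j-i\ge r$, and such that $W:=W_{-r,r}\subset\tilde J$.

For $j-i\ge r$, the group $W_{i,j}$ is normalised by $M_0$ and meets $M$ in $M_U$. It is transitive on the lines containing $[x_i,x_j]$. Conjugation by $\mu\in M$ shifts the indices of $N(i)$ and $\bar N(j)$ by $\ell(\mu)$. So if $\ell(\mu)$ and $\ell(\nu)$ have the same sign,
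$$\nu\,W_{i,j}\,\mu\subset W_{i,j}\,\nu\mu\,W_{i,j}.\tag{7}$$

**3.3.2 Lemma.** *Let $j-i\ge r$, and let $\mu\in M$ with $\ell(\mu)\ne0$. Every element of $W_{i,j}\mu W_{i,j}$ is conjugate in $G$ to an element of $\mu M_U$.*

*Proof.* Taking inverses if necessary, assume $\ell=\ell(\mu)>0$. It suffices to treat $g=u\mu$ with $u\in W_{i,j}$. This element carries $[x_{i-\ell},x_{j-\ell}]$ to $[x_i,x_j]$, preserving the orientation of the line. So it is hyperbolic, and its axis contains $[x_{i-\ell},x_j]$.

Choose $h\in W_{i-\ell,j}$ carrying our line to this axis. Then
$$h^{-1}gh=h^{-1}u\,(\mu h\mu^{-1})\,\mu\in M\cap W_{i,j}\,\mu=M_U\mu.\qquad□$$

Fix $j$, and let $\zeta=\sum_f\zeta(f)f\in\Lambda[F]$ be the law of $\mathrm{pr}(n\bar n)$, where $n\in N(j)$ and $\bar n\in\bar N(j+1)$ are independent and Haar distributed. Such elements occur in [Da]. The eigenvalue formula below is the one found in [Cr] and [CMO].

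**3.3.3 Lemma.** *The element $\zeta$ is invertible in $\Lambda[F]$.*

*Proof.* Let $H$ be the open subgroup of $G_{[j,j+1]}$ generated by $N(j)$ and $\bar N(j+1)$. We first check that $H$ is pro-$\Pi$. This needs proof only when $\Pi=\{p\}$.

In a finite quotient of $G_{[j,j+1]}$, take a Sylow $p$-subgroup $S$ containing the image of $N(j)$. Some conjugate $gSg^{-1}$ contains the image of $\bar N(j+1)$. Write $g=\bar nmn$ by (1). Then $(mn)S(mn)^{-1}$ contains both images.

Put $F'=(H\cap M_0)/M_U$, $e=e_{N(j)}$ and $\bar e=e_{\bar N(j+1)}$. The double cosets $\bar N(j+1)fN(j)$, $f\in F'$, partition $H$ into open sets of equal volume. Hence
$$\bar e\,\mathcal H(H,\mathbb C)\,e=\bigoplus_{\tau\in\mathrm{Irr}(H)}\tau^{\bar N(j+1)}\otimes(\tau^{N(j)})^*$$
is the regular $F'$-bimodule, with basis $(f\bar ee)_{f\in F'}$. Moreover $\zeta$ is central in $\mathbb Q[F']$, and $(\bar ee)^2=\zeta\,\bar ee$.

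Let $\varrho\in\mathrm{Irr}(F')$, let $\zeta_\varrho$ be the scalar by which $\zeta$ acts on it, and put $u=\varepsilon_\varrho\bar ee\neq0$. The bimodule $\varrho\otimes\varrho^*$ occurs once above. So $u$ acts non-trivially on exactly one $\tau$, where its image is a copy of $\varrho$. Since $u^2=\zeta_\varrho u$, its trace on $\tau$ is $\zeta_\varrho\dim\varrho$.

The density of $u$ at $1$, with respect to the Haar probability measure of $H$, is $(\dim\varrho)^2$. Fourier inversion on $H$ therefore gives
$$\zeta_\varrho=\dim\varrho/\dim\tau.$$
The integers $\dim\varrho$ and $|F'|$ are units of $\Lambda$. So $\zeta^{-1}=\sum_\varrho\zeta_\varrho^{-1}\varepsilon_\varrho$ has rational coefficients which are integral over $\Lambda$, and hence lie in $\Lambda$. □

### 3.4 A central element supported on hyperbolic classes

**3.4.1** The group $M/M_U$ is finite-by-cyclic. We can thus choose $t=a^q$ with $L:=dq\ge r$, such that $t$ is central in $M/M_U$ and $wtw^{-1}\in t^{-1}M_U$.

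For $m\ge1$, let $C_m$ be the set of $G$-conjugates of elements of $t^mM_U$. An element $\mu\in M$ lies in $C_m$ if and only if $\mu\in t^{\pm m}M_U$. Translation length is locally constant on $G$, and every hyperbolic element is conjugate into $M$. So $C_m$ is open and closed by 3.3.2.

Put $\delta=[N_\infty(L):N_\infty(0)]$ and
$$\varphi=1_{C_3}-\delta\,1_{C_1}.$$
This is a locally constant class function, and it vanishes on elements of translation length greater than $3L$. Combinations of orbital integrals were used in a similar way for quasi-split groups by Moy and Tadić [MT].

**3.4.2 Lemma.** *Let $h\in G$. Suppose that $hx_j$ and $h^{-1}x_j$ are behind $x_j$, at distance $D\ge3L$ from it. Then the mean of $\varphi$ over $hN_\infty(j)$ is zero, and so is its mean over $hN(j)$. The same holds for $\bar N_\infty(j)$ and $\bar N(j)$, with "ahead of" in place of "behind".*

*Proof.* The hypothesis is stable under $h\mapsto hn$ for $n\in N(j)$, and the last assertion follows by conjugating with $w$. So we only treat $N_\infty(j)$.

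The ray $[h^{-1}x_j,\xi)$ contains $x_j$, so the ray $[x_j,h\xi)$ contains $hx_j$. Thus $h\xi$ is behind $x_j$, and likewise $h^{-1}\xi$. Choose $n_1,n_2\in N_\infty(j)$ with $n_1\bar\xi=h\xi$ and $n_2h^{-1}\xi=\bar\xi$.

Then $\omega=n_1^{-1}hn_2^{-1}$ lies in $wM$ and sends $x_j$ to $x_{j-D}$. It reflects the line about the point of coordinate $c=j-D/2$. Since $\varphi$ is a class function, we may replace $h$ by $\omega$.

For $n\in N_\infty$, let $i(n)$ be the infimum of the $i$ with $nx_i=x_i$. If $i=i(n)\le c$, then $\omega n$ fixes a point. If $i>c$, the geodesics from $x_i$ to $(\omega n)^{\pm1}x_i$ start with different edges. In that case $\omega n$ has translation length $2(i-c)$, and its axis contains $[x_{2c-i},x_i]$, directed towards $\bar\xi$.

In particular $\varphi(\omega n)=0$ for $n\notin N_\infty(j)$. It therefore suffices to show that $\int_{N_\infty}\varphi(\omega n)\,dn=0$. Conjugation by $t$ multiplies Haar measure on $N_\infty$ by $\delta$, so this will follow from
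$$\omega n\in C_1\iff\omega\,tnt^{-1}\in C_3.$$

Either condition forces $2(i-c)=L$, where $i=i(n)$. Assume this, and put $W'=W_{i-L,i}$. The axis of $\omega n$ contains $[x_{i-L},x_i]$, so $\omega n=u\mu u^{-1}$ with $u\in W'$, $\mu\in M$ and $\ell(\mu)=-L$.

The element $\omega tnt^{-1}$ is conjugate to $\nu\,\omega n$, where $\nu=t^{-1}\omega t\omega^{-1}\in t^{-2}M_U$. By (7) and 3.3.2, it is conjugate to an element of $t^{-2}\mu M_U$. Both conditions are thus equivalent to $\mu\in t^{-1}M_U$. □

Let $\mathcal H$ be the Hecke algebra of $G$ over $\Lambda$. We identify functions and measures using a Haar measure for which the volumes of small subgroups are units of $\Lambda$.

**3.4.3 Lemma.** *Convolution by $\varphi$ preserves $\mathcal H$ and is an endomorphism of $\mathcal H$ as a bimodule.*

*Proof.* As $\varphi$ is a class function with integer values, we need only show that $\varphi*e_{U'}$ has compact support for every $U'$. Its value at $g$ is the mean of $\varphi$ over $U'gU'$.

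Let $g\in Ka^nK$ with $n$ large. Choose $j\le0$ such that $N_\infty(j)$ lies in the group $\tilde J'$ attached to $U'$. By (6) for $U'$ and invariance under conjugation, our value is an average of means of $\varphi$ over cosets $\kappa a^nN_\infty(j)$ with $\kappa\in K$.

Suppose such a coset contains $h$ with $\varphi(h)\neq0$. The vertex $h^{-1}x_j$ is behind $x_j$, at distance at least $dn-2|j|>3L$. So $x_j$ is not on the axis of $h$, and $hx_j$ is behind $x_j$ too. By 3.4.2, the mean over this coset is zero. □

### 3.5 Noetherianity

Put $S=e_Wae_W$. By (7), $S^n=e_Wa^ne_W$ for $n\ge1$. Since $M_U\subset W$, the product $fS^n$ makes sense for $f\in F$.

**3.5.1 Proposition.** *For large $m$ there is a relation*
$$\varphi*S^m=\beta\,S^{m+3q}+\sum_{0<i<m+3q}\beta_i\,S^i,$$
*with $\beta_i\in\Lambda[F]$ and $\beta\in\Lambda[F]^\times$.*

*Proof.* Write $\psi=\varphi*S^m$. Let $\rho$ be such that the support of $\varphi*e_W$ moves $x_0$ by at most $\rho$.

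We first show that $\psi$ is supported in $WMW$. We have
$$\psi=S^m*(\varphi*e_W)=(\varphi*e_W)*S^m.$$
Let $g$ be in its support. After multiplying $g$ on both sides by elements of $W$, we may assume that $gx_0$ and $g^{-1}x_0$ are within $\rho$ of $x_{dm}$ and $x_{-dm}$ respectively.

Let $D$ be the distance from $x_0$ to $gx_0$, so that $|D-dm|\le\rho$. Since $g$ carries $[g^{-1}x_0,x_0]$ to $[x_0,gx_0]$, it shifts the segment $[x_{\rho-dm},x_{-2\rho}]$ by $D$ along the line. So $d$ divides $D$, and (1) gives
$$g\in\bar N(D-2\rho)\,M_0\,a^{D/d}\,N(\rho-dm).$$
For large $m$ this set lies in $WMW$.

For $\ell(\mu)>0$ we have $e_W\mu e_W=e_{\bar N(r)}\,\mu\,e_{N(-r)}$. Hence $\mathrm{pr}$ distinguishes the double cosets $W\mu W$ of such $\mu\in M/M_U$. Their volumes are units of $\Lambda$ depending only on $\ell(\mu)$. It therefore suffices to compute $\psi(\nu a^m)$ for $\nu\in M$ with $\ell(\nu)\ge3L$.

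The same formula shows that $\psi(\nu a^m)$ is the mean of $\varphi(\nu n\bar n)$ over $n\in N(dm-r)$ and $\bar n\in\bar N(r)$. We may assume $dm-r\ge r$.

Suppose $n\notin N(r-1)$, and let $i\ge r$ be minimal with $nx_i=x_i$. Put $h=\nu n$. The projections of $hx_r$ and $h^{-1}x_r$ to the line are $x_{i+\ell(\nu)}$ and $x_i$. So both vertices are ahead of $x_r$, at distance $\ell(\nu)+2(i-r)\ge3L$. By 3.4.2, such $n$ contribute nothing.

Suppose $n\in N(r-1)$. Write $n\bar n=\bar n'fn'$ by (1), with $\bar n'\in\bar N(r)$, $f\in M_0$ and $n'\in N(r-1)$. Then $\nu n\bar n$ is conjugate to
$$f\nu\,(\nu^{-1}n'\nu)\,\bar n'\in f\nu\,W_{r-1-\ell(\nu),\,r}.$$
By 3.3.2, $\varphi(\nu n\bar n)$ equals $1$ if $\mathrm{pr}(n\bar n)\,\nu=t^3$ in $M/M_U$, and $0$ otherwise.

Thus $\psi(\nu a^m)=0$ when $\ell(\nu)>3L$, and for $f\in F$,
$$\psi(f^{-1}t^3a^m)=\frac{\zeta(f)}{[N(dm-r):N(r-1)]},$$
where $\zeta$ is the element of 3.3.3 for $j=r-1$. So $\beta$ is a unit of $\Lambda$ times $\sum_f\zeta(f)f^{-1}$, and it is invertible by 3.3.3. □

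**3.5.2 Corollary.** *If $R$ is noetherian, the Hecke algebra $\mathcal H_R(G,U)=R\otimes_\Lambda e_U\mathcal He_U$ is noetherian.*

*Proof.* By 3.4.3, $\mathcal H$ is a module over the polynomial ring $\Lambda[\varphi]$. Multiply the relation of 3.5.1 on the right by powers of $S$. By induction on $n$, the submodule $E$ generated by all the $fS^n$, with $f\in F$ and $n\ge1$, is generated by those with $n<m+3q$.

The algebra $e_U\mathcal He_U$ is spanned by the elements $\kappa_1e_Ua^ne_U\kappa_2$ with $\kappa_1,\kappa_2\in K/U$ and $n\ge0$. By (6), all but finitely many of them lie in the finite sum
$$\sum_{\kappa_1,\kappa_2}\kappa_1\,e_Ue_{\tilde J}\,E\,e_{\tilde J}e_U\,\kappa_2.$$
Since $\Lambda[\varphi]$ is noetherian, $e_U\mathcal He_U$ is a finite $\Lambda[\varphi]$-module. So $\mathcal H_R(G,U)$ is a finite algebra over the noetherian ring $R[\varphi]$. □

**3.5.3 Theorem.** *If $R$ is noetherian, every subrepresentation $V'$ of a finitely generated $V\in\mathrm{Rep}_R(G)$ is finitely generated.*

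*Proof.* Choose $U$ fixing a finite generating set of $V$, and let $U'\subset U$ be as in 3.1.1. The same set generates $V^{U'}$ over $\mathcal H_R(G,U')$. By 3.5.2 applied to $U'$, the submodule $V'^{\,U'}$ is finitely generated. By 3.1.1 it generates $V'$. □
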